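\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\rmL}{\mathrm L}
\newcommand{\rmC}{\mathrm C}
\newcommand{\bfc}{\bm c}
\newcommand{\bfw}{\bm w}
\newcommand{\bfq}{\bm q}
\newcommand{\bfj}{\bm j}
\newcommand{\bfR}{\bm R}
\newcommand{\bfD}{\bm D}
\newcommand{\bfal}{\bm\alpha}
\newcommand{\bfbe}{\bm\beta}
\newcommand{\mfC}{\mathfrak C}
\newcommand{\mfK}{\mathfrak K}
\newcommand{\calE}{\mathcal E}
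\newcommand{\LB}{\lambda_{\mathrm B}}
\newcommand{\sfd}{\mathsf d}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\STEP}[1]{\par\smallskip\noindent\underline{\em #1}}

\begin{document}

\title{Relaxation to equilibria for extended\\ reaction-diffusion systems
in all space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider complex-balanced reaction-diffusion systems on $\R^N$ with
concentrations that do not decay at infinity. Gallay and Slijep\v cevi\'c showed
for $N\le2$ that bounded solutions approach the homogeneous equilibria outside a
set of times of density zero. We prove this for every $N$, with an algebraic rate
and without pointwise bounds on the solution, provided that all equilibria are
limits of positive ones. Without this proviso the statement is false for $N\ge3$:
we construct a system in detailed balance with a bounded, positive solution that
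is periodic in time and not stationary.
\end{abstract}

\section{Introduction}\label{se:intro}

In a bounded container, the equilibration of reversible chemical reactions is
governed by the decay of the total entropy, see e.g.\ \cite{DeFeTa17,Miel17,FelTan18}.
On the whole space the total entropy is typically infinite, and a bounded region
can be supplied with entropy from far away for all times. Whether the system still
relaxes locally then depends on how much entropy can be imported, and hence on the
space dimension.

We study the reaction-diffusion system
\begin{equation}\label{eq:RDS}
 \partial_t\bfc=\bfD\Delta\bfc+\bfR(\bfc)\quad\text{for } t>0,\ x\in\R^N,
 \qquad \bfc(t,x)\in\mfC:={[0,\infty[}^{i_*},
\end{equation}
where $\bfD=\mathrm{diag}(d_i)$ with arbitrary $d_i>0$, and $\bfR$ is of mass-action
type and complex balanced. We write $\calE$ for the closure of the set of positive
zeros of $\bfR$.

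System \eqref{eq:RDS} is an \emph{extended dissipative system} in the sense of
Gallay and Slijep\v cevi\'c \cite{GalSli01,GalSli15}. Their theory bounds the mean
dissipation in a fixed ball during $[0,T]$ by $O(T^{-1/2})$ for $N=1$ and by
$O(1/\log T)$ for $N=2$. In these dimensions, bounded solutions therefore approach
the homogeneous equilibria locally uniformly, outside a set of times of density
zero, see \cite[Sec.\,1]{GalSli22}. For $N\ge3$ that theory gives no decay, and it
cannot do so in general: there are formally gradient equations
$\partial_tu=\Delta u+F(x,u)$ with nontrivial periodic orbits \cite{GalSli01}.
Finer results are known for two species on the line, namely relaxation at all
large times for $X_1\rightleftharpoons2X_2$ \cite{GalSli22} and convergence to
similarity profiles \cite{MieSch23b}. For general networks and $N\ge3$ it has, to
our knowledge, been open whether a bounded solution must ever come close to an
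equilibrium, and even whether it can be periodic in time.

Our aim is to settle the case $N\ge3$. The answer depends on the zeros of $\bfR$ on
the boundary of $\mfC$. If all of them belong to $\calE$, then Theorem
\ref{th:Global} provides $\gamma>0$ such that all solutions with bounded initial
data satisfy
\begin{equation}\label{eq:I.rate}
 \sup_{x_0\in\R^N}\ \frac1T\int_0^T\inf_{\bfc^*\in\calE}
 \big\|\sqrt{\bfc(t)}-\sqrt{\bfc^*}\big\|_{\rmL^2(B_1(x_0))}\dd t
 \le C\,T^{-\gamma/2}\quad\text{for }T\ge1 .
\end{equation}
This holds in every dimension, and for $N=2$ it replaces the logarithmic rate by
an algebraic one. Since pointwise bounds for \eqref{eq:RDS} are not available in
general, we work with weak solutions that only satisfy the local conservation laws
and the local entropy inequality. The precise statements are given in Section
\ref{se:Setting}. They concern time averages. We make no assertion about the
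exceptional times, and our exponent $\gamma$ is not explicit.

Section \ref{se:Geometry} is devoted to the set $\calE$. Under parabolic rescaling
the reactions become fast, so that on large scales the state is described by its
conserved quantities alone. We use this reduction as in
\cite[Sec.\,5.1]{MieSch23a}, where it is built on the projection onto $\calE$ from
\cite{MiPeSt21}. We need estimates for it that remain uniform when concentrations
vanish, and we derive them from the polyhedral structure of $\calE$ in logarithmic
variables.

In Section \ref{se:Local} we exploit the feature that distinguishes \eqref{eq:RDS}
from a general extended dissipative system. There is a relative entropy for
\emph{every} positive equilibrium, all of them have the same dissipation, and the
flux of each is the gradient of a comparable quantity. We show that the entropy in
a parabolic cylinder controls, on time average, the \emph{sum} of the scaled
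dissipations over all smaller dyadic scales. Conversely, the dissipation at a
\emph{single} scale controls the entropy relative to a well-chosen equilibrium. In
Section \ref{se:Proofs} these two facts are combined by an iteration in the spirit
of Widman's hole-filling argument \cite{Widm71}.

Section \ref{se:Periodic} shows that the condition on the boundary equilibria,
which is not needed for $N\le2$, cannot be dropped for $N\ge3$. A boundary
equilibrium outside $\calE$ can act as an inexhaustible reservoir of fuel, and we
use it to drive a chemical oscillator in a mass-conserving network with detailed
balance.

\section{Dissipative solutions and their relaxation}\label{se:Setting}

Quotients, roots, and logarithms of vectors are taken componentwise. For reactions
$\bfal^r\to\bfbe^r$ with $\bfal^r,\bfbe^r\in\mathbb N_0^{i_*}$, constants
$\kappa_r>0$, and a positive vector $\bfw$ we set
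\[
 \bfR(\bfc)=\sum_{r=1}^{r_*}\kappa_r\,a_r(\bfc)\,(\bfbe^r{-}\bfal^r),\qquad
 a_r(\bfc)=(\bfc/\bfw)^{\bfal^r},\quad b_r(\bfc)=(\bfc/\bfw)^{\bfbe^r}.
\]
We always assume \emph{complex balance}, i.e.\
$\sum_r\kappa_r\big(f(\bfbe^r)-f(\bfal^r)\big)=0$ for all functions $f$ on
$\mathbb N_0^{i_*}$. This includes detailed balance. With
$\LB(z)=z\log z-z+1\ge(\sqrt z-1)^2$ we obtain for positive $\bfc$
\begin{equation}\label{eq:P}
 -\bfR(\bfc)\cdot\log(\bfc/\bfw)=\sum_r\kappa_rb_r\LB(a_r/b_r)\ \ge\
 P(\bfc):=\sum_r\kappa_r\big(\sqrt{a_r}-\sqrt{b_r}\big)^2 .
\end{equation}
Choosing $f(\bfal)=(\bfc/\bfw)^{\bfal}\bfal$ shows that $P(\bfc)=0$ implies
$\bfR(\bfc)=0$ for all $\bfc\in\mfC$. Hence the positive zeros of $\bfR$ form the
semialgebraic set
\[
 \calE_+=\big\{\bfc\in{]0,\infty[}^{i_*}\ \big|\ \log(\bfc/\bfw)\in\Gamma^\perp\big\},
 \quad\text{where }\Gamma=\mathrm{span}\{\bfbe^r{-}\bfal^r\},
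\]
and $\calE$ is its closure. Every class $\bfc+\Gamma$ with positive $\bfc$ contains
exactly one point of $\calE_+$, see \cite{HorJac72}.

We consider solutions with values in a set $\mfK$ such that
\begin{equation}\label{eq:H}
 \mfK\subset\mfC\text{ is closed and semialgebraic, and }\
 \{\bfc\in\mfK\mid\bfR(\bfc)=0\}\subset\calE .
\end{equation}
The main case is $\mfK=\mfC$, where \eqref{eq:H} is a condition on the network alone.

\begin{example}[Admissible networks]\label{ex:H}
(I) Suppose that each class $(\bfc{+}\Gamma)\cap\mfC$ contains only one zero of
$\bfR$. Then \eqref{eq:H} holds with $\mfK=\mfC$, because each class meets $\calE$
by Lemma \ref{le:Proj} below.

(II) We can take $\mfK=\mfC$ for every single reversible reaction
$\bfal\rightleftharpoons\bfbe$ in which no species occurs on both sides, such as
$X_1{+}X_2\rightleftharpoons X_3$ or $X_1{+}X_2\rightleftharpoons X_3{+}X_4$.
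Indeed, if both monomials vanish, then the vanishing components on the two sides
can be perturbed independently in such a way that the balance is kept.

(III) For every network and every $\varepsilon>0$ we can take
$\mfK={[\varepsilon,\infty[}^{i_*}$.
\end{example}

For $\bfc\in\mfC$ and $\bfc^*\in\calE_+$ we define
\[
 e(\bfc|\bfc^*)=\sum_ic_i^*\LB(c_i/c_i^*)\quad\text{and}\quad
 e_{\bfD}(\bfc|\bfc^*)=\sum_id_i\,c_i^*\LB(c_i/c_i^*).
\]
Then $e(\bfc|\bfc^*)\ge|\sqrt{\bfc}-\sqrt{\bfc^*}|^2$ and
$d_*e\le e_{\bfD}\le d^*e$, where $d_*=\min d_i$ and $d^*=\max d_i$.

\begin{definition}[Dissipative solutions]\label{de:Sol}
Let $O\subset\R\times\R^N$ be open. A measurable function $\bfc:O\to\mfC$ with
$e(\bfc|\bfw)\in\rmL^1_{\rm loc}$ and $\nabla\sqrt{\bfc}\in\rmL^2_{\rm loc}$ is a
\emph{dissipative solution} if there is a Radon measure $\nu$ on $O$ such that, in
the sense of distributions,
\begin{subequations}
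\begin{align}
 \label{eq:Cons}
 &\partial_t(\bfq\cdot\bfc)=\Delta(\bfq\cdot\bfD\bfc)\quad\text{for all }\bfq\in\Gamma^\perp,\\
 \label{eq:Diss}
 &\Delta e_{\bfD}(\bfc|\bfw)-\partial_te(\bfc|\bfw)=\nu\ \ge\
 4\sum\nolimits_id_i|\nabla\sqrt{c_i}|^2+P(\bfc).
\end{align}
\end{subequations}
\end{definition}

Positive classical solutions of \eqref{eq:RDS} are dissipative by \eqref{eq:P}. For
nonnegative ones the same computation for $\bfc+\varepsilon\bfw$ produces a locally
uniform error $O(\varepsilon|\log\varepsilon|)$, and we let $\varepsilon\to0$. The
notion also covers limits of the approximations with
$\bfR/(1{+}\varepsilon|\bfR|)$ in place of $\bfR$, cf.\ \cite{Fisc15}, if they
converge a.e.\ and their entropy is bounded in $\rmL^1_{\rm loc}$. This follows from
the bounds \eqref{eq:Cacc} below and lower semicontinuity.

Adding \eqref{eq:Cons} with $\bfq=\log(\bfc^*/\bfw)$ to \eqref{eq:Diss} gives the
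basic identity
\begin{equation}\label{eq:Balance}
 \partial_te(\bfc|\bfc^*)-\Delta e_{\bfD}(\bfc|\bfc^*)=-\nu
 \quad\text{for all }\bfc^*\in\calE_+ .
\end{equation}
We measure the distance from the homogeneous equilibria by
\[
 \sfd_\ell(t,x_0)=\inf_{\bfc^*\in\calE}\Big(\fint_{B_\ell(x_0)}
 \big|\sqrt{\bfc(t,x)}-\sqrt{\bfc^*}\big|^2\dd x\Big)^{1/2}
\]
and write $I_\ell(s)={]s{-}\ell^2,s{+}\ell^2[}$. In Sections
\ref{se:Setting}--\ref{se:Proofs} the letter $C$ denotes constants that depend only
on $N$, $\bfD$, the network, and $\mfK$. The central estimate is purely local and
involves neither initial nor boundary conditions.

\begin{theorem}[Local equilibrium]\label{th:Local}
Let $N\ge1$ and assume \eqref{eq:H}. There are $\gamma\in{]0,1]}$ and $C$ with the
following property. If $\bfc:I_L(t_0)\times B_L(x_0)\to\mfK$ is a dissipative
solution and the mean of $e(\bfc|\bfw)$ over this cylinder is at most $M$, then
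\begin{equation}\label{eq:Local}
 \fint_{I_{L/4}(t_0)}\sfd_\ell(t,x_0)\dd t\le C\,(1{+}M)\,(\ell/L)^\gamma
 \quad\text{for }1\le\ell\le L/4 .
\end{equation}
\end{theorem}

\begin{theorem}[Relaxation on the whole space]\label{th:Global}
Let $N\ge1$, assume \eqref{eq:H}, and let $\bfc:{]0,\infty[}\times\R^N\to\mfK$ be a
dissipative solution such that
\[
 M_T:=\esssup_{0<t<T}\ \sup_{x_0\in\R^N}\int_{B_1(x_0)}e(\bfc(t,x)|\bfw)\dd x
\]
is finite for each $T>0$. Then
\[
 \frac1T\int_0^T\sfd_\ell(t,x_0)\dd t\le C\,(1{+}M_1)\,(\ell^2/T)^{\gamma/2}
 \quad\text{for all }x_0\in\R^N\text{ and }T\ge\ell^2\ge1 .
\]
\end{theorem}

Only $M_1$ enters the estimate, so no bound that is uniform in time is assumed. An
algebraic rate is the best one can expect: for equal $d_i$ the conserved quantities
solve the heat equation, and for step data their gradients decay like $t^{-1/2}$.

\begin{corollary}[Bounded solutions]\label{co:Bounded}
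Assume \eqref{eq:H} and let $\bfc:{]0,\infty[}\times\R^N\to\mfK$ be a bounded
classical solution of \eqref{eq:RDS}.

(a) There is a set $\mathcal T\subset{]0,\infty[}$ of density one such that
$\inf_{\bfc^*\in\calE}\|\bfc(t)-\bfc^*\|_{\rmL^\infty(B)}\to0$ for every ball $B$ as
$t\to\infty$ in $\mathcal T$. In particular, the $\omega$-limit set of $\bfc$ with
respect to locally uniform convergence contains a homogeneous equilibrium.

(b) If $\bfc$ is stationary or periodic in time, then it is a constant in $\calE$.
\end{corollary}

The proofs of these three results are given in Section \ref{se:Proofs}.

\section{The geometry of the set of equilibria}\label{se:Geometry}

We first show that two equilibria are close if their conserved quantities are. The
weight in \eqref{eq:j} matches the size of diffusive fluxes. The proof uses the
classical decomposition of a vector into sign-compatible pieces, cf.\ \cite{Rock69}.

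\begin{lemma}[Dependence on the conserved quantities]\label{le:Circuit}
Let $\bfc,\bfc'\in\calE$, $\bfj\in\R^{i_*}$, and $U,U'\ge0$ satisfy
\begin{equation}\label{eq:j}
 \bfc-\bfc'-\bfj\in\Gamma\quad\text{and}\quad
 |j_i|\le U\max\{c_i,c_i'\}^{1/2}+U'\ \text{ for all } i .
\end{equation}
Then $|\bfc-\bfc'|\le C|\bfj|$ and $|\sqrt{\bfc}-\sqrt{\bfc'}|^2\le C(U^2{+}U')$.
\end{lemma}
\begin{proof}
We may assume $\bfc,\bfc'\in\calE_+$, since approximation errors can be put into
$\bfj$ and $U'$. Then $\bm\xi=\log(\bfc/\bfc')\in\Gamma^\perp$. The intersection of
$\Gamma^\perp$ with a closed orthant is a finitely generated cone. We fix
generators for all orthants and list them as $\bfq^1,\dots,\bfq^n$. Thus
$\bm\xi=\sum_l\tau_l\bfq^l$ with $\tau_l\ge0$, where all $\bfq^l$ with $\tau_l>0$
lie in one orthant. In particular $|\xi_i|=\sum_l\tau_l|q_i^l|$.

Fix $k$ with $\xi_k\ne0$ and choose $l$ with $\tau_l|q_k^l|\ge|\xi_k|/n$. Let
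$S\ni k$ be the support of $\bfq^l$, and set $\theta=\min\{1,|\xi_k|\}$ and
$\mu=\max_{i\in S}\max\{c_i,c_i'\}$. For $i\in S$ the numbers $q_i^l$ and
$c_i-c_i'$ have the same sign, and $|\xi_i|\ge\tau_l|q_i^l|\ge|\xi_k|/C$. Because of
$|c_i-c_i'|=\max\{c_i,c_i'\}(1-\ee^{-|\xi_i|})$ we find
\[
 \theta\mu\le C\,\bfq^l\cdot(\bfc{-}\bfc')=C\,\bfq^l\cdot\bfj\le C\,(U\sqrt\mu+U').
\]
Multiplying by $\theta\le1$ and using Young's inequality gives
$\theta^2\mu\le C(U^2{+}U')$. Both assertions follow, since
$|c_k-c_k'|\le\theta\mu$ and $|\sqrt{c_k}-\sqrt{c_k'}|^2\le\theta^2\mu$.
\end{proof}

Next we split the relative entropy into a chemical part $e_0$ and a part that is
determined by the conserved quantities. The map $\Pi$ below is the composition of
the stoichiometric map with the equilibrium map of \cite{MiPeSt21,MieSch23a}.

\begin{lemma}[Projection onto $\calE$]\label{le:Proj}
There is a Lipschitz map $\Pi:\mfC\to\calE$ with $\Pi(\bfc)-\bfc\in\Gamma$ such that
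$e_0(\bfc):=e(\bfc|\bfw)-e(\Pi(\bfc)|\bfw)$ satisfies
\begin{equation}\label{eq:Pyth}
 e(\bfc|\bfc^*)=e_0(\bfc)+e(\Pi(\bfc)|\bfc^*)\ \text{ for all }\bfc^*\in\calE_+,
 \qquad e_0(\bfc)\ge\big|\sqrt{\bfc}-\sqrt{\Pi(\bfc)}\big|^2 .
\end{equation}
If \eqref{eq:H} holds and $N\ge3$, then there is $K>2$ such that
\begin{equation}\label{eq:Loj}
 e_0(\bfc)\le C\varepsilon^{1/N}\big(1+|\bfc|^{1+2/N}\big)+C\varepsilon^{-K}P(\bfc)
 \quad\text{for all }\bfc\in\mfK,\ \varepsilon\in{]0,\tfrac12]}.
\end{equation}
\end{lemma}
\begin{proof}
For positive $\bfc$ let $\Pi(\bfc)$ be the point of $\calE_+$ in $\bfc+\Gamma$. This
map is Lipschitz by Lemma \ref{le:Circuit}, so it extends to $\mfC$, and it is the
identity on $\calE$. The function $e(\cdot|\bfc^*)-e(\cdot|\bfw)$ is affine with
gradient in $\Gamma^\perp$, which gives the identity in \eqref{eq:Pyth}. The
inequality follows for positive $\bfc$ by taking $\bfc^*=\Pi(\bfc)$, and in general
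by continuity.

For \eqref{eq:Loj} consider
\[
 \Theta(\varepsilon)=\min\Big(\{\tfrac12\}\cup\big\{P(\bfc)\ \big|\ \bfc\in\mfK,\
 |\bfc|\le1/\varepsilon,\ \dist(\bfc,\calE)\ge\varepsilon\big\}\Big).
\]
This function is nondecreasing, positive by \eqref{eq:H} and compactness, and
semialgebraic by the Tarski--Seidenberg theorem. Semialgebraic functions of one
variable grow at most polynomially \cite[Sec.\,2.6]{BoCoRo98}. Hence
$\Theta(\varepsilon)\ge\varepsilon^{K-2}$ on $]0,\frac12]$ for some $K>2$.

We now distinguish three cases. If $|\bfc|>1/\varepsilon$, then
$e_0(\bfc)\le e(\bfc|\bfw)\le C|\bfc|^{1+1/N}\le C\varepsilon^{1/N}|\bfc|^{1+2/N}$. If
$|\bfc|\le1/\varepsilon$ and $\dist(\bfc,\calE)\ge\varepsilon$, then
$e_0(\bfc)\le C\varepsilon^{-2}\le C\varepsilon^{-K}P(\bfc)$. In the remaining case
we have $|\bfc|\le1/\varepsilon$ and $|\bfc-\Pi(\bfc)|\le C\varepsilon$, so that
$\LB'=\log$ gives $e_0(\bfc)\le C\varepsilon|\log\varepsilon|\le C\varepsilon^{1/N}$.
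\end{proof}

Near the boundary of $\mfC$, the relative entropy is not controlled by the
Hellinger distance, even if the reference equilibrium is chosen optimally. For
instance, if $\calE=\{c_1c_2=c_3^3\}$, then the entropies of $(g,0,0)$ and $(0,g,0)$
relative to any $\bfc^*\in\calE_+$ add up to at least $g\log(1/g)-Cg$. The next
lemma shows that a bounded number of reference equilibria always suffices.

\begin{lemma}[Covering by entropy balls]\label{le:Cover}
For all $\bar{\bfc}\in\mfC$ and $g>0$ there is a set $\mathcal V\subset\calE_+$ with at
most $n=2^{i_*}$ elements such that
\[
 \bfc\in\calE\ \text{ and }\ |\sqrt{\bfc}-\sqrt{\bar{\bfc}}|^2<g
 \quad\Longrightarrow\quad\min_{\bfc^*\in\mathcal V}e(\bfc|\bfc^*)\le Cg .
\]
\end{lemma}
\begin{proof}
Put $v_i=(\sqrt{\bar c_i}+\sqrt g)^2$ and consider the polyhedron
\[
 \mathcal P=\big(\log(\bm v/\bfw)+\Gamma^\perp\big)\cap{[0,\infty[}^{i_*}.
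\]
A vertex of $\mathcal P$ is determined by its support, so there are at most $n$
vertices $\bm\lambda^*$. Let $\mathcal V$ consist of the corresponding points
$\bfc^*=(v_i\ee^{-\lambda_i^*})_i\in\calE_+$.

By continuity it suffices to treat $\bfc\in\calE_+$. The assumption gives
$0\le\sqrt{v_i}-\sqrt{c_i}\le2\sqrt g$, and thus
$\bm\lambda=\log(\bm v/\bfc)\in\mathcal P$. As $\mathcal P$ contains no line,
$\bm\lambda$ is the sum of a convex combination of vertices and a nonnegative vector.
One of the coefficients is at least $1/n$, so some vertex satisfies
$0\le\lambda_i^*\le n\lambda_i$ for all $i$. For this vertex we have
\[
 e(\bfc|\bfc^*)=\sum_iv_iF_i\quad\text{with }
 F_i=\ee^{-\lambda_i^*}-\ee^{-\lambda_i}+\ee^{-\lambda_i}(\lambda_i^*{-}\lambda_i).
\]
Taylor's formula gives $F_i\le n^2\lambda_i^2/2$, and clearly $F_i\le1+n$. Hence
$v_iF_i\le Cv_i(1{-}\ee^{-\lambda_i/2})^2=C(\sqrt{v_i}-\sqrt{c_i})^2\le4Cg$.
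\end{proof}

\section{Entropy and dissipation in parabolic cylinders}\label{se:Local}

In this section $N\ge3$, all balls are centered at $x_0=0$ unless stated otherwise,
and $\bfc$ is a dissipative solution on $O$. For
$Q_\ell(s)=I_\ell(s)\times B_\ell\subset O$ we set
\begin{align*}
 &H_\ell(s|\bfc^*)=\fint_{Q_\ell(s)}e(\bfc|\bfc^*),
 &&h_\ell(s)=\inf_{\bfc^*\in\calE_+}H_\ell(s|\bfc^*),\\
 &m_\ell(s)=H_\ell(s|\bfw),&&G_\ell(s)=\ell^{-N}\nu(Q_\ell(s)).
\end{align*}
We abbreviate $Q_\ell=Q_\ell(0)$ and $\sfd_\ell(t)=\sfd_\ell(t,0)$. All these
quantities are invariant under parabolic rescaling. The same is true for
\eqref{eq:Cons}, \eqref{eq:Balance}, and the bound
$\nu\ge4d_*|\nabla\sqrt{\bfc}|^2$, which are all that the next two propositions use.

Since the $d_i$ differ, there is no common backward heat kernel with which to test
\eqref{eq:Balance}. However, the Newtonian potential is superharmonic for all of
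them at once. The price for using it is an average in time.

\begin{proposition}[Entropy controls all smaller scales]\label{pr:Down}
Let $Q_\ell(s)\subset O$, $0<\rho\le\ell/4$, and $\bfc^*\in\calE_+$. Then
\[
 \fint_{I_{\ell/4}(s)}\Big(H_\rho(t|\bfc^*)+\sfd_\rho(t)^2+
 \sum_{k\ge2}G_{2^{-k}\ell}(t)\Big)\dd t\le C\,H_\ell(s|\bfc^*).
\]
\end{proposition}
\begin{proof}
We may assume $\ell=1$ and $s=0$, and we write $e=e(\bfc|\bfc^*)$. Define
\[
 \tau(t)=\max\{0,-t{-}\tfrac14\},\quad\sigma=\rho^2+\tau^2,\quad p=|x|^2+\sigma,\quad
 \phi_0=\ee^{-\Lambda t}p^{1-N/2},\quad\Lambda=\frac{N{-}2}{4d_*}.
\]
For $d\ge d_*$ the estimate $\tau/p\le1/(4d_*)+d_*\sigma/p^2$ yields
\[
 \partial_t\phi_0+d\Delta\phi_0
 =\Big({-}\Lambda+(N{-}2)\Big(\frac\tau p-Nd\,\frac\sigma{p^2}\Big)\Big)\phi_0
 \le-d_*\frac\sigma{p^2}\,\phi_0 .
\]
Take $0\le\chi\in\rmC_{\rm c}^\infty(B_1)$ with $\chi=1$ on $B_{1/2}$, and
$0\le\vartheta\in\rmC_{\rm c}^\infty({]{-}1,1[})$ with $\vartheta=1$ on
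$[-\frac12,\frac14]$ and $\vartheta'\le0$ for $t\ge0$. For
$\phi=\vartheta\chi\phi_0$, the terms containing derivatives of $\vartheta$ or
$\chi$ are either nonpositive or located where $|x|\ge\frac12$ or $t\le-\frac12$.
There we have $p\ge1/16$. Hence
$\partial_t\phi+d_i\Delta\phi\le C-d_*\sigma p^{-2}\phi$ for all $i$, uniformly in
$\rho$. The function $\phi$ is $\rmC^1$ in $t$ and smooth in $x$, so we can use it in
\eqref{eq:Balance}. As each of the $i_*$ summands of $e$ is nonnegative, we obtain
\[
 \int\phi\dd\nu+d_*\int\frac\sigma{p^2}\,\phi\,e\le C\int_{Q_1}e .
\]
On $Q_{1/2}$ we have $\sigma=\rho^2$, and $\sigma p^{-2}\phi\ge\rho^{-N}/C$ if in
addition $|x|<\rho$. Treating the two terms separately, and letting $\rho\to0$ in the
first, we arrive at
\[
 \int_{Q_{1/2}}|x|^{2-N}\dd\nu+\int_{I_{1/2}(0)}\fint_{B_\rho}e\dd x\dd t\le C\int_{Q_1}e .
\]
The second term bounds the integrals of $H_\rho(\cdot|\bfc^*)$ and $\sfd_\rho^2$ over
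$I_{1/4}(0)$. Moreover, Fubini's theorem gives
$\int_{I_{1/4}(0)}G_\rho\dd t\le2\rho^{2-N}\nu(I_{1/2}(0){\times}B_\rho)$. It remains
to note that the sum of $\rho^{2-N}$ over all dyadic $\rho>|x|$ is at most
$C|x|^{2-N}$, because $N\ge3$.
\end{proof}

For the converse direction we use the following form of the Krylov--Safonov
estimate, see \cite{Kryl12}. There are $C,\gamma_0>0$, depending only on
$N,d_*,d^*$, such that for all $a=a(t,x)\in[d_*,d^*]$ and all smooth $\psi\ge0$ on
$[0,2]\times\overline{B_1}$ with $f:=-\partial_t\psi-a\Delta\psi\ge0$ we have
\begin{equation}\label{eq:Krylov}
 \big|\{f\ge\lambda\}\cap([1,2]{\times}B_{1/2})\big|\le C\big(\psi(0,0)/\lambda\big)^{\gamma_0}
 \quad\text{for all }\lambda>0 .
\end{equation}
We apply it by duality, as is done for adjoint solutions in \cite{FabStr84}.
Estimates for equations with measurable coefficients were used for the regularity
of reaction-diffusion systems in \cite{CaGoVa19}.

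\begin{proposition}[Dissipation controls entropy]\label{pr:Up}
If $Q_\ell(s)\subset O$, then
\[
 h_{\ell/8}(s)\le C\Big(G_\ell(s)+\fint_{Q_\ell(s)}e_0(\bfc)\Big).
\]
\end{proposition}
\begin{proof}
We may assume $\ell=8$ and $s=0$. We fix any $g>\nu(Q_8)+\int_{Q_8}e_0(\bfc)$ and
show $h_1(0)\le Cg$. Let $Q^+={]17,18[}\times B_1$ with points $z=(t,x)$, and put
\[
 \hat{\bfc}=\Pi(\bfc),\qquad\bar{\bfc}=\fint_{Q^+}\bfc,\qquad
 W(z)=\big|\sqrt{\hat{\bfc}(z)}-\sqrt{\bar{\bfc}}\big|\in\rmL^2(Q^+).
\]

\STEP{Step 1. Hellinger oscillation:} We claim that $\int_{Q^+}W^2\le Cg$. Fix
$0\le\chi\in\rmC_{\rm c}^\infty(B_1)$ with $\int\chi=1$, and set
$\bfc^\chi(t)=\int\bfc(t,x)\chi(x)\dd x$ and
$V(z)=|\sqrt{\hat{\bfc}(z)}-\sqrt{\bfc^\chi(t)}|$. The numbers $\sqrt{c_i^\chi(t)}$ and
$\sqrt{\bar c_i}$ are $\rmL^2$ norms of $\sqrt{c_i}$ with respect to probability
measures. The triangle inequality for these norms gives
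\begin{equation}\label{eq:VW}
 V(z)^2\le\int\big|\sqrt{\hat{\bfc}(z)}-\sqrt{\bfc(t,x')}\big|^2\chi(x')\dd x',\qquad
 W(z)^2\le\fint_{Q^+}\big|\sqrt{\hat{\bfc}(z)}-\sqrt{\bfc(z')}\big|^2\dd z' .
\end{equation}
By \eqref{eq:Pyth} and Poincar\'e's inequality on $B_1$ we obtain $\int_{Q^+}V^2\le Cg$.

For almost all $z,z'\in Q^+$, the conservation laws \eqref{eq:Cons} show that
$\hat{\bfc}(z)-\hat{\bfc}(z')-\bfj\in\Gamma$, where
\[
 j_i=\big(\hat c_i(z)-c_i^\chi(t)\big)-\big(\hat c_i(z')-c_i^\chi(t')\big)
 -d_i\int_{t'}^t\!\int\nabla c_i\cdot\nabla\chi .
\]
The first term is bounded by $V(z)\big(2\sqrt{\hat c_i(z)}+V(z)\big)$, and the second
one analogously. Because of $\nabla c_i=2\sqrt{c_i}\,\nabla\sqrt{c_i}$, the third is
bounded by $C\sqrt{g\bar c_i}\le C\sqrt g\,\big(\sqrt{\hat c_i(z)}+W(z)\big)$. With
$Y=V(z)+V(z')+\sqrt g$, condition \eqref{eq:j} therefore holds for $U=CY$ and
$U'=CY(Y{+}W(z))$. Lemma \ref{le:Circuit} gives
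\[
 \big|\sqrt{\hat{\bfc}(z)}-\sqrt{\hat{\bfc}(z')}\big|^2\le C\big(Y^2+YW(z)\big).
\]
We integrate over $z$ and $z'$ and use \eqref{eq:VW} and \eqref{eq:Pyth} to find
$\|W\|_{\rmL^2}^2\le Cg+C\sqrt g\,\|W\|_{\rmL^2}$. This proves the claim.

\STEP{Step 2. Choice of the reference equilibrium:} By Step 1 we have $W^2<Cg$ on
half of $Q^+$. Lemma \ref{le:Cover} and the pigeonhole principle provide one
$\bfc^*\in\calE_+$ and a compact set $A\subset Q^+$ with $|A|\ge2^{-i_*-2}|Q^+|$ such
that $e(\hat{\bfc}|\bfc^*)\le Cg$ on $A$. With \eqref{eq:Pyth} we conclude
\begin{equation}\label{eq:A}
 \int_Ae(\bfc|\bfc^*)\le Cg .
\end{equation}

\STEP{Step 3. From $A$ to $Q_1$:} Let $E$, $Z$, and $\nu_\varepsilon$ be the
space-time mollifications at a small scale $\varepsilon$ of
$e(\bfc|\bfc^*)+\varepsilon$, $e_{\bfD}(\bfc|\bfc^*)+d_*\varepsilon$, and $\nu$. On
$\overline{Q_6}$ the function $a=Z/E$ is smooth with values in $[d_*,d^*]$, and
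\eqref{eq:Balance} becomes $\partial_tE-\Delta(aE)=-\nu_\varepsilon$. For
$f\in\rmC_{\rm c}^\infty(Q^+)$ with $\bm1_A\le f\le1$, let $\psi$ solve
\[
 -\partial_t\psi-a\Delta\psi=f\ \text{ in }Q_6,\qquad
 \psi=0\ \text{ for } t=36\text{ and for }|x|=6 .
\]
The maximum principle gives $0\le\psi\le1$. For $(t_1,x_1)\in Q_1$ we have
$[t_1,t_1{+}32]\times\overline{B_4(x_1)}\subset Q_6$ and
$A\subset[t_1{+}16,t_1{+}32]\times B_2(x_1)$. Thus \eqref{eq:Krylov}, rescaled by the
factor $4$, shows $\psi\ge1/C$ on $Q_1$, independently of $\varepsilon$ and $f$. Since
the outer normal derivative of $\psi$ is nonpositive, we have
\[
 \frac{\mathrm d}{\mathrm dt}\int_{B_6}E\psi
 =-\int_{\partial B_6}Z\,\partial_n\psi-\int_{B_6}(\nu_\varepsilon\psi+Ef)
 \ge-\int_{B_6}(\nu_\varepsilon+Ef).
\]
Integration from $t_1\in{]{-}1,1[}$ to $36$ and then over $t_1$ gives
$\int_{Q_1}E\le C\big(\nu(Q_8)+\int Ef\big)$. We let first $f\to\bm1_A$ and then
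$\varepsilon\to0$. By \eqref{eq:A} this yields $H_1(0|\bfc^*)\le Cg$.
\end{proof}

On large scales the term involving $e_0$ is small, because the reactions are fast
there. This is the only place where \eqref{eq:H} enters.

\begin{corollary}[Large scales]\label{co:Up}
Assume \eqref{eq:H} and that $\bfc$ takes values in $\mfK$. With $\delta=1/(2KN)$, we
have for $\ell\ge1$ and $Q_{2\ell}(s)\subset O$
\[
 \sqrt{h_{\ell/8}(s)}\le C\sqrt{G_\ell(s)}+C\ell^{-\delta}\big(1+m_{2\ell}(s)\big).
\]
\end{corollary}
\begin{proof}
Let $m=m_{2\ell}(s)$. Testing \eqref{eq:Diss} with cut-off functions gives the first
of the bounds
\begin{equation}\label{eq:Cacc}
 \esssup_{t\in I_\ell(s)}\fint_{B_\ell}e(\bfc|\bfw)+G_\ell(s)\le Cm,\qquad
 \fint_{Q_\ell(s)}|\bfc|^{1+2/N}\le C(1{+}m)^{1+2/N}.
\end{equation}
The second follows from it, using $|\bfc|\le C(1{+}e(\bfc|\bfw))$ and the embedding
$\rmL^\infty_t\rmL^2_x\cap\rmL^2_t\mathrm H^1_x\subset\rmL^{2+4/N}$ for $\sqrt{\bfc}$.
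Moreover, $\fint_{Q_\ell(s)}P(\bfc)\le C\ell^{-2}G_\ell(s)\le C\ell^{-2}m$. Now
\eqref{eq:Loj} with $\varepsilon=\frac12\ell^{-1/K}$ gives
$\fint_{Q_\ell(s)}e_0(\bfc)\le C\ell^{-2\delta}(1{+}m)^2$, and we apply Proposition
\ref{pr:Up}.
\end{proof}

\section{Proofs of the relaxation results}\label{se:Proofs}

\begin{proof}[Proof of Theorem \ref{th:Local}]
We may take $(t_0,x_0)=(0,0)$.

\STEP{Step 1. Reductions:} Since $\sfd_\ell^2\le\fint_{B_\ell}e(\bfc|\bfw)$, the
estimate is trivial for $L\le16\ell$. For $N<3$ we regard $\bfc$ as a solution in
three space dimensions that is independent of the additional variables. The
original $\sfd_\ell$ is then bounded by a constant times the new $\sfd_{2\ell}$.
Finally, $\bfc(\ell^2t,\ell x)$ is again a dissipative solution, because $P$ is
multiplied by $\ell^2\ge1$. Hence we may assume $N\ge3$, $\ell=1$, and $L\ge16$.

\STEP{Step 2. Averaging in time:} Let $\langle\cdot\rangle$ denote the mean over
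$I=I_{L/4}(0)$. For $j\ge2$ we put $\ell_j=2^{-j}L$ and
$\eta_j=\langle\sqrt{h_{\ell_j}}\rangle$, noting that $Q_{\ell_j}(s)\subset Q_L$ for
$s\in I$. Proposition \ref{pr:Down} on $Q_L$ with $\bfc^*=\bfw$ gives
\begin{equation}\label{eq:m}
 \langle m_{\ell_j}\rangle\le CM\quad\text{and hence}\quad\eta_j\le C(1{+}M)
 \quad\text{for all } j\ge2 .
\end{equation}
Next we apply the same proposition on $Q_{\ell_j}(s)$, minimize over $\bfc^*$, take
square roots, and average over $s\in I$. For $f\ge0$, Fubini's theorem shows
$\langle f\rangle\le2\fint_I\fint_{I_{\ell_j/4}(s)}f\dd t\dd s$. Together with Jensen's
inequality we obtain
\begin{equation}\label{eq:Sum}
 \langle\sfd_\rho\rangle+\Big\langle\Big(\sum_{i\ge j+2}G_{\ell_i}\Big)^{1/2}\Big\rangle
 \le C\eta_j\quad\text{for } j\ge2\text{ and }\rho\le\ell_j/4 .
\end{equation}
On the other hand, Corollary \ref{co:Up} and \eqref{eq:m} give
\begin{equation}\label{eq:Single}
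 \eta_{i+3}\le C\big\langle\sqrt{G_{\ell_i}}\big\rangle+C(1{+}M)L^{-\delta/2}
 \quad\text{for } 4\le i\le J:=\tfrac12\log_2L .
\end{equation}

\STEP{Step 3. Iteration:} Let $k\in\mathbb N$ and $2\le j\le J-k-4$. We average
\eqref{eq:Single} over the $k$ indices $i=j{+}2,\dots,j{+}k{+}1$ and use
$\frac1k\sum\sqrt{G_{\ell_i}}\le k^{-1/2}(\sum G_{\ell_i})^{1/2}$ and \eqref{eq:Sum}.
This provides an index $j'\in\{j{+}5,\dots,j{+}k{+}4\}$ with
\[
 \eta_{j'}\le C_0k^{-1/2}\eta_j+C(1{+}M)L^{-\delta/2},
\]
where $C_0$ does not depend on $k$. We fix $k\ge4C_0^2$. Starting from $j=2$, this
step can be carried out $n=\lfloor(J{-}2)/(k{+}4)\rfloor$ times. We end with an index
$j\le J$ for which
\[
 \eta_j\le C(1{+}M)\big(2^{-n}+L^{-\delta/2}\big)\le C(1{+}M)L^{-\gamma},
 \qquad\gamma=\min\Big\{\frac1{2k{+}8},\frac\delta2\Big\}.
\]
Since $\ell_j\ge\sqrt L\ge4$, estimate \eqref{eq:Sum} with $\rho=1$ gives \eqref{eq:Local}.
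\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Global}]
For $L\ge1$ let $\varpi(x)=L^{-N}\exp\big({-}(1+|x{-}x_0|^2/L^2)^{1/2}\big)$, so that
$|\Delta\varpi|\le CL^{-2}\varpi$. As all $M_T$ are finite, this weight can be used in
\eqref{eq:Diss}. Thus $y(t)=\int e(\bfc(t)|\bfw)\varpi\dd x$ satisfies
$y'\le CL^{-2}y$ in the sense of distributions. We have $y\le CM_1$ a.e.\ on $]0,1[$,
and therefore
\begin{equation}\label{eq:Top}
 \fint_{B_L(x_0)}e(\bfc(t)|\bfw)\dd x\le CM_1\quad\text{for a.a. } t\in{]0,2L^2[}.
\end{equation}
The choice $L=4\ell$ shows $\sfd_\ell(t,x_0)\le C\sqrt{M_1}$ for a.a.\ $t<16\ell^2$. For
$t_0\ge16\ell^2$ we use \eqref{eq:Top} and Theorem \ref{th:Local} with $L^2=t_0$ to find
\[
 \int_{15t_0/16}^{t_0}\sfd_\ell(t,x_0)\dd t\le C(1{+}M_1)\,\ell^\gamma\,t_0^{1-\gamma/2}.
\]
Summation over $t_0=(15/16)^nT\ge16\ell^2$, $n\in\mathbb N_0$, completes the proof.
\end{proof}

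\begin{proof}[Proof of Corollary \ref{co:Bounded}]
By Theorem \ref{th:Global}, the means over $[0,T]$ of
$\sum_{n\ge1}2^{-n}\min\{1,\sfd_n(t,0)\}$ tend to zero. By the Koopman--von Neumann
lemma this function tends to zero along a set $\mathcal T$ of density one. Since
$\bfc$ and $\bfR(\bfc)$ are bounded, $\nabla\bfc$ is bounded for $t\ge1$. Hence the
convergence is locally uniform, which proves (a). In (b), each $\sfd_n(\cdot,0)$ is
continuous, periodic, and of mean zero, so it vanishes. Thus each $\bfc(t)$ is a
constant in $\calE$, and \eqref{eq:RDS} gives $\partial_t\bfc=0$.
\end{proof}

\section{A reversible system with a time-periodic solution}\label{se:Periodic}

We finally show that, without \eqref{eq:H}, the restriction $N\le2$ in the result of
Gallay and Slijep\v cevi\'c is sharp even within the class \eqref{eq:RDS}. In contrast
to the example in \cite{GalSli01}, the system has constant coefficients. The role of
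the $x$-dependence is taken over by a stationary autocatalytic ``flame ball'', which
burns fuel arriving from infinity.

\begin{theorem}[Sustained oscillations]\label{th:Periodic}
There is a mass-action network with six species that satisfies detailed balance and
conserves the number of molecules, such that \eqref{eq:RDS} with $\bfD=I$ has, for
every $N\ge3$, a classical solution $\bfc:\R\times\R^N\to{]0,1[}^6$ that is periodic in
time and not stationary.
\end{theorem}
\begin{proof}
It suffices to treat $N=3$. We call the species $A,B,Y_1^\pm,Y_2^\pm$, write
$a,b,y_1^\pm,y_2^\pm$ for their concentrations, and take $\bfw=(1,\dots,1)$.

\STEP{Step 1. The network:} Consider the reversible reactions with the net rates
\begin{align*}
 &A\rightleftharpoons B: &&r_0=b^6\,p_0(\bfc)\,(a-b),\\
 &A+Y_j^\mp\rightleftharpoons B+Y_j^\pm: &&r_j^\pm=b^6\,p_j^\pm(\bfc)\,(ay_j^\mp-by_j^\pm),
 \quad j=1,2,
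\end{align*}
where $p_0,p_j^\pm$ are polynomials with nonnegative coefficients. Each monomial of a
prefactor corresponds to catalysts added on both sides of the reaction. So this is a
finite mass-action network that is in detailed balance at $\bfw$ and conserves the
number of molecules.

We look for solutions in the invariant set $a+b=y_j^++y_j^-=1$. It is parametrized by
$s=a-b$ and $z_j=y_j^+-y_j^-$ in the cube $[-1,1]^3$. We identify $z=z_1+\ii z_2$ and
let $q=q_1+\ii q_2$ be any complex polynomial in $(z_1,z_2)$ with $|q|<1$ on
$[-1,1]^2$. A polynomial that is positive on the cube has positive Bernstein
coefficients in every sufficiently high degree. Since $a,b=(1{\pm}s)/2$ and
$y_j^\pm=(1{\pm}z_j)/2$, we can therefore choose $p_0,p_j^\pm$ such that
\[
 p_0=2+q_1z_1+q_2z_2\quad\text{and}\quad p_j^\pm=1\pm sq_j\quad\text{on the invariant set.}
\]
From $ay_j^\mp-by_j^\pm=(s\mp z_j)/2$ we obtain $r_j^++r_j^-=b^6s(1-q_jz_j)$ and
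$r_j^+-r_j^-=b^6(s^2q_j-z_j)$. Hence \eqref{eq:RDS} reduces to the triangular system
\begin{equation}\label{eq:bz}
 \partial_tb=\Delta b+4b^6(1{-}2b),\qquad
 \partial_tz=\Delta z+2b^6\big(s^2q(z)-z\big),\qquad s=1-2b .
\end{equation}

\STEP{Step 2. The flame ball:} The nonlinearity $4b^6(1{-}2b)$ is $o(b^5)$ at zero,
positive on $]0,\frac12[$, and negative for $b>\frac12$. For such nonlinearities, the
zero-mass existence theorem in \cite[Sec.\,5]{BerLio83} provides a positive, radially
decreasing steady state $b\in\rmC^2(\R^3)\cap\rmL^6(\R^3)$ of the first equation.
Evaluating the equation at the maximum gives $b\le\frac12$. We set
$V=2b^6\in\rmL^1\cap\rmL^\infty$.

The form $\zeta\mapsto\int Vs^2\zeta^2$ is weakly continuous on $\dot{\mathrm H}^1(\R^3)$.
Minimizing the Rayleigh quotient therefore yields a simple principal eigenvalue
$\lambda_0>0$ of
\[
 -\Delta\zeta+V\zeta=\lambda\,Vs^2\zeta\quad\text{in }\dot{\mathrm H}^1(\R^3)
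\]
with an eigenfunction $\zeta_0>0$. Since $V\zeta_0\in\rmL^1\cap\rmL^6$, it belongs to
the space $\rmC_0$ of complex continuous functions vanishing at infinity. We
normalize $\zeta_0(0)=1$. Now we fix $n\in\mathbb N$ so large that
\[
 q(z)=\lambda z\,(1-|z|^2/2)^n
\]
satisfies $|q|<1$ on $[-1,1]^2$ for all $\lambda\in\C$ with $|\lambda|\le2\lambda_0$.

\STEP{Step 3. A rotating solution:} The function $z=\varepsilon\,\ee^{\ii\omega t}\zeta(x)$
solves the second equation in \eqref{eq:bz} if $(\zeta,\lambda)\in\rmC_0\times\C$
satisfies
\begin{equation}\label{eq:zeta}
 \zeta-\Phi_\omega*\Big(V\big(\lambda s^2(1{-}\varepsilon^2|\zeta|^2/2)^n-1\big)\zeta\Big)=0,
 \qquad\zeta(0)-1=0 .
\end{equation}
Here $\Phi_\omega(x)=\ee^{-\sqrt{\ii\omega}\,|x|}/(4\pi|x|)$ with
$\operatorname{Re}\sqrt{\ii\omega}\ge0$ is the fundamental solution of
$\ii\omega-\Delta$. Because of $V\in\rmL^1\cap\rmL^\infty$, the operators
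$\zeta\mapsto\Phi_\omega*(V\zeta)$ are compact on $\rmC_0$. They are norm continuous in
$\omega$, since $4\pi|\Phi_\omega-\Phi_{\omega'}|\le|\sqrt{\ii\omega}-\sqrt{\ii\omega'}|$.
Thus the left-hand sides in \eqref{eq:zeta} are real differentiable in
$(\zeta,\lambda)$, and they and their derivatives are jointly continuous in
$(\zeta,\lambda,\omega,\varepsilon)$.

For $\omega=\varepsilon=0$ we have the solution $(\zeta_0,\lambda_0)$, where the
derivative is a compact perturbation of the identity on $\rmC_0\times\C$. An element
$(\dot\zeta,\dot\lambda)$ of its kernel satisfies $\dot\zeta\in\dot{\mathrm H}^1$,
$\dot\zeta(0)=0$, and
\[
 -\Delta\dot\zeta+V\dot\zeta-\lambda_0Vs^2\dot\zeta=\dot\lambda\,Vs^2\zeta_0 .
\]
Testing with $\zeta_0$ gives $\dot\lambda=0$. By simplicity $\dot\zeta$ is a multiple of
$\zeta_0$, and hence zero. So the derivative is invertible, and the implicit function
theorem provides solutions of \eqref{eq:zeta} near $(\zeta_0,\lambda_0)$ for all small
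$\omega,\varepsilon>0$.

We fix one of them with $|\lambda|\le2\lambda_0$ and $\varepsilon\|\zeta\|_\infty<1$. This
determines $q$ and thus the network. By elliptic regularity $(b,z)$ is a classical
solution of \eqref{eq:bz}. All concentrations lie in $]0,1[$, and
$z(t,0)=\varepsilon\,\ee^{\ii\omega t}$ is periodic and not constant.
\end{proof}

As $|x|\to\infty$ in $\R^3$, this solution tends to the state with $a=1$, $b=0$, and
$y_j^\pm=\frac12$. That state is a zero of $\bfR$, but it does not lie in $\calE$,
where $a=b$. So \eqref{eq:H} fails, in agreement with Corollary \ref{co:Bounded}.

\end{document}
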